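\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Asymptotically Lifshitz black holes with non-vanishing entropy in F(R) gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static black holes of $F(R)$ gravity in $d+2\geq 4$ dimensions, minimally coupled to scalar fields whose energy density falls off as $r^{-\theta}$. The known Lifshitz black holes of pure $F(R)$ gravity have $F_R\equiv 0$, so their entropy and mass vanish. For every dynamical exponent $z>1$ we obtain exact solutions with $F_R>0$, $F_{RR}>0$ and positive entropy, which obey the first law. We show that Lifshitz asymptotics with $z>1$ require $z=(d+\theta^2)/(d-\theta)$ and $F=F_R=0$ at the asymptotic curvature $R_0$. Conversely, every smooth model with such a zero and $F_{RR}(R_0)>0$ has Lifshitz black holes of all sufficiently large entropies, with any horizon curvature. For $F\propto(R-R_0)^n$, which includes critical $R^2$ gravity, we determine the full range of entropies for flat and hyperbolic horizons. Finally, we prove that the exact solutions and the large black holes have no growing radial modes.
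\end{abstract}

\maketitle

\section{Introduction}

Among the modifications of general relativity proposed to describe the accelerated expansion of the universe, $F(R)$ gravity is one of the simplest \cite{Star,Reviews}. It contains one extra scalar, $F_R=dF/dR$, which acts as an inverse Newton constant. A solution is usually regarded as physical if $F_R>0$ and $F_{RR}>0$. The second condition is the Dolgov--Kawasaki (DK) criterion \cite{DK}.

Curvature corrections are also used to construct Lifshitz spacetimes, the gravity duals of field theories invariant under $t\to c^zt$, $\mathbf{x}\to c\,\mathbf{x}$ \cite{Kachru}. Cai, Liu and Sun found a $z=3/2$ black hole in $R^2$-corrected gravity \cite{Cai}, and Ay\'on-Beato et al.\ extended it to other exponents and dimensions \cite{AGGH}. Hendi, Eslam Panah and Corda \cite{HEC} obtained Lifshitz black holes with three horizon topologies in a model with exponential and power-law corrections, and checked the DK criterion. Recently, \c{S}entorun constructed static, rotating and product generalizations \cite{Sentorun}.

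All these solutions have a constant curvature $R_0$ with $F(R_0)=F_R(R_0)=0$, so every term of the field equation vanishes separately. Their entropy and mass are zero \cite{Cai,Deve,Sentorun}, and their linearized spectrum is degenerate \cite{Glavan}. The DK criterion therefore says little about their stability. Ref.~\cite{Sentorun} leaves open the construction of solutions with non-constant curvature.

Lifshitz black holes with non-zero entropy are known in other theories. Examples use general quadratic curvature terms \cite{FanLu}, nonminimally coupled scalars \cite{Dressed}, or a Brans--Dicke field with $\omega<-1$ \cite{MG}, whereas $F(R)$ gravity corresponds to $\omega=0$. Our construction uses two earlier ideas. Power-law profiles of $F_R$ were considered in Refs.~\cite{SZ,CESZ}, and Gout\'eraux showed that axions coupled to a dilaton can support hyperscaling violating geometries with $z\neq1$ \cite{Gout}.

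In this work we remove the degeneracy by adding minimally coupled matter which obeys the dominant energy condition and which, in Einstein gravity, allows only $z=1$. The scalar $F_R$ is then positive everywhere and tends to zero only at infinity. We obtain exact solutions for every $z>1$, and we prove existence in every DK-stable model of Ref.~\cite{HEC} with $R_0<0$.

The paper is organized as follows. Section \ref{exact} contains the exact solutions. In section \ref{general} we give necessary conditions and sufficient conditions for general models. Section \ref{stab} treats thermodynamics and stability. We close with conclusions, and list some special cases in the appendix.

\section{Exact black hole solutions}\label{exact}

Let $d\Omega_k^2=\gamma_{IJ}dx^Idx^J$ be a $d$-dimensional metric of constant curvature $k=0,\pm1$ and volume $\Sigma$, with $d\geq2$. We consider scalars $\psi^I$ with values in this space, and the action
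\begin{equation}
I=\frac1{16\pi}\int d^{d+2}x\sqrt{-g}\,\big[F(R)-2\rho_0X^{\theta/2}\big],\qquad
X=\frac1d\,\gamma_{IJ}\,\partial_\mu\psi^I\partial^\mu\psi^J ,
\end{equation}
where $\rho_0>0$ and $\theta>0$. For $k=0$ these are the axions of Ref.~\cite{Axions}, and for $k=1$ they describe a global monopole \cite{BV}. The kinetic term is canonical for $\theta=2$.

We take
\begin{equation}
ds^2=-f(u)dt^2+\frac{du^2}{f(u)}+r(u)^2d\Omega_k^2,\qquad \psi^I=x^I. \label{metric}
\end{equation}
The equation for $\psi^I$ holds because the identity map is harmonic and $X=r^{-2}$ does not depend on $x^I$. With $\phi\equiv F_R$ and $\rho=\rho_0r^{-\theta}$, the gravitational equation is
\begin{equation}
\phi R^\mu{}_\nu-\nabla^\mu\nabla_\nu\phi+\Big(\Box\phi-\frac F2\Big)\delta^\mu_\nu
=\rho\,\mathrm{diag}\Big(-1,-1,\frac\theta d-1,\dots,\frac\theta d-1\Big). \label{FE}
\end{equation}
For $\theta<d$ the source obeys the dominant energy condition. Its short-wavelength fluctuations on a fixed metric have squared speeds between $1$ and $1+(\theta-2)/d>0$.

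The differences of the diagonal components of Eq.~(\ref{FE}) give
\begin{align}
&\frac{d^2\phi}{du^2}+\frac{d\,\phi}{r}\,\frac{d^2r}{du^2}=0,\label{E1}\\
&\frac{d}{du}\Big[\phi\, r^{d+2}\frac{d}{du}\frac{f}{r^2}\Big]=2r^d\Big[\frac{\theta\rho}{d}-\frac{(d-1)k\phi}{r^2}\Big].\label{E2}
\end{align}
For constant $\phi\neq0$, Eq.~(\ref{E1}) makes $r$ linear in $u$, which excludes $z\neq1$. We try instead
\begin{equation}
ds^2=-\Big(\frac rl\Big)^{2z}h(r)dt^2+\frac{l^2dr^2}{r^2h(r)}+r^2d\Omega_k^2,\qquad \phi=\phi_0r^{-\theta}. \label{ansatz}
\end{equation}
Here $du=(r/l)^{z-1}dr$, and Eq.~(\ref{E1}) becomes $\theta(\theta+z)=d(z-1)$, that is,
\begin{equation}
z=\frac{d+\theta^2}{d-\theta}. \label{z}
\end{equation}
As $\theta$ runs over $(0,d)$, $z$ takes each value in $(1,\infty)$ once. We shall use the abbreviations
\begin{equation}
j=d-\theta,\quad \nu=z+j,\quad \lambda=2(z+\theta),\quad \tilde\nu=\lambda+j,\quad \vartheta=r\frac{d}{dr}.
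\end{equation}
Eq.~(\ref{E2}) and the Ricci scalar then read
\begin{align}
(\vartheta+2z-2)(\vartheta+\nu)h&=2l^2\Big[\frac{\theta\rho_0}{d\,\phi_0}-\frac{(d-1)k}{r^2}\Big],\label{heq}\\
l^2R&=-(\vartheta+\tilde\nu)(\vartheta+\nu)h+\frac{d(d-1)kl^2}{r^2}.\label{Ric}
\end{align}
The condition $h\to1$ fixes $\phi_0$ and the asymptotic curvature,
\begin{equation}
\phi_0=\frac{2\rho_0l^2}{\nu\lambda},\qquad R_0=-\frac{\nu\tilde\nu}{l^2}=-\frac{2z^2+2dz+d(d+1)}{l^2}. \label{phi0}
\end{equation}
Thus the source is what allows $\phi_0\neq0$.

Both equations involve only $(\vartheta+\nu)h$, so the term $r^{-\nu}$ in $h$ has a free coefficient that does not affect $R$. We take
\begin{equation}
h(r)=\frac{\nu}{r^\nu}\int_{r_+}^rs^{\nu-1}\Big[1-\Big(\frac{r_e}{s}\Big)^q\Big]ds,\qquad r_+>r_e>0, \label{h}
\end{equation}
for which $(\vartheta+\nu)h=\nu[1-(r_e/r)^q]$. This solves Eq.~(\ref{heq}) in two cases, and in both of them Eq.~(\ref{Ric}) gives $R-R_0=c\,l^{-2}(r_e/r)^q$:
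\begin{align}
\text{first type:}\quad&k=0,\quad q=2z-2,\quad c=\nu(d+\theta+2);\\
\text{second type:}\quad&k=\mathrm{sign}(z-2)\neq0,\quad q=2,\quad r_e^2=\frac{(d-1)kl^2}{\nu(z-2)},\nonumber\\
&c=\nu(\theta+2)(z+\theta-1).
\end{align}
Consequently $\phi=F_R(R)$ holds for the model
\begin{equation}
F=\alpha(R-R_0)^n,\qquad n=1+\frac\theta q,\qquad \phi_0=n\alpha\,(c/l^2)^{\theta/q}\,r_e^\theta . \label{model}
\end{equation}
For the first type the last relation determines $r_e$ for any $\alpha>0$. For the second type it is one relation among the couplings. In both cases $r_+$ is a free integration constant.

One component of Eq.~(\ref{FE}) remains to be checked. By Eqs.~(\ref{E1}) and (\ref{E2}), the difference of its two sides is a function times $\delta^\mu_\nu$. Both sides are divergence free, so this function is constant. Every term tends to zero as $r\to\infty$, so the constant vanishes.

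We have therefore obtained exact black holes for every $z>1$ and $d\geq2$. The function $h$ has a simple zero at $r_+$, is positive for $r>r_+$ and tends to $1$. The Ricci scalar diverges at $r=0$. Both $F_R$ and $F_{RR}$ are positive at every finite radius.

For $d=2$ and $k=0$, the solutions of Ref.~\cite{HEC} are $h=1+Cr^{-\nu}+Dr^{-\tilde\nu}$. Our metric tends to the one with $D=0$ as $r_e\to0$, but $\phi$ stays non-zero. For $\theta=2$ and $k=0$, the same limit is conformal to a neutral scaling solution of class II in Ref.~\cite{Gout}.

\section{Asymptotically Lifshitz solutions}\label{general}

We now allow a general $F$ and the general metric (\ref{metric}). We call a solution \emph{asymptotically Lifshitz} if, for large $r$,
\begin{equation}
ds^2=-\Big(\frac rl\Big)^{2z}h_1dt^2+\frac{l^2dr^2}{r^2h_2}+r^2d\Omega_k^2,\qquad h_i\to1,\quad\vartheta h_i\to0,\quad\vartheta^2h_i\to0,
\end{equation}
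with $z>1$. Then $R\to R_0=-[2z^2+2dz+d(d+1)]/l^2$. By a \emph{black hole} we mean a solution in which $f$ has a simple zero at $u_h$, $f>0$ for $u>u_h$, and $r$ and $\phi$ are smooth and positive for $u\geq u_h$. Its Wald entropy \cite{Wald} is $S=\Sigma\,\phi r^d/4$, evaluated at $u_h$.

\subsection{Necessary conditions}

\textbf{Theorem 1.} \emph{Let $F$ be continuously differentiable on an interval containing $R_0$, possibly as an end point. If an asymptotically Lifshitz solution exists, then $\theta<d$, $z$ is given by Eq.~(\ref{z}), $F(R_0)=F_R(R_0)=0$, and $r^\theta\phi$ tends to the constant $\phi_0$ of Eq.~(\ref{phi0}).}

\emph{Proof.} Eq.~(\ref{E1}) can be written as
\begin{equation}
\vartheta^2\phi-\hat z\,\vartheta\phi-d(\hat z-1)\phi=0,\qquad \hat z=z+\tfrac12\vartheta\ln(h_1/h_2)\to z .
\end{equation}
The limiting characteristic polynomial $s^2-zs-d(z-1)$ has roots $s_+>0>s_-$. It is positive at $s=-d$, so $s_->-d$.

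The Poincar\'e--Perron theorem \cite{Hartman} states that, if the coefficients of such an equation converge and the limiting roots are real and distinct, the logarithmic derivative of each non-zero solution tends to one of the roots. Here $\phi\not\equiv0$ by Eq.~(\ref{E2}), and $\phi\to F_R(R_0)$ is bounded. Hence $\vartheta\phi/\phi\to s_-$ and $F_R(R_0)=0$.

Eq.~(\ref{E2}) now becomes
\begin{equation}
\phi\,\big[(z-1)(z+d+s_-)+o(1)\big]=l^2\theta\rho_0r^{-\theta}/d .
\end{equation}
The bracket has a positive limit, so $r^\theta\phi$ has a positive limit and $s_-=-\theta$. This gives $\theta<d$, Eq.~(\ref{z}) and the value of $\phi_0$. Finally, all terms of Eq.~(\ref{FE}) other than $F/2$ tend to zero, so $F(R_0)=0$. $\square$

From now on we assume $0<\theta<d$ and $R_0<0$, and define $z$ and $l$ by Eqs.~(\ref{z}) and (\ref{phi0}).

\subsection{Reduced field equations}

Where $F_{RR}>0$, we can replace $F$ in the action by $\phi R-U(\phi)$, where $U$ is the Legendre transform of $F$. We put
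\begin{equation}
ds^2=r^{-2d}\hat g_{ab}dx^adx^b+r^2d\Omega_k^2,\qquad \sigma=\ln r,\qquad \Phi=\phi r^d,\qquad \kappa=d(d+1),
\end{equation}
where $\hat g$ is two-dimensional and the fields may depend on time. Using the Ricci scalar of a warped product, the action becomes
\begin{equation}
I=\frac{\Sigma}{16\pi}\int d^2x\sqrt{-\hat g}\,\big[\Phi\hat R-\kappa\Phi(\hat\nabla\sigma)^2-W\big],\qquad W=-Pm,
\end{equation}
with $P=|R_0|\Phi r^{-2d}$ and
\begin{equation}
m=1-y-w+K,\quad y=\frac{2\rho}{|R_0|\phi},\quad w=\frac{U-R_0\phi}{|R_0|\phi},\quad K=\frac{d(d-1)k}{|R_0|r^2}.
\end{equation}
Its equations are all the components of Eq.~(\ref{FE}) that do not vanish by symmetry, together with $\phi=F_R$.

Where $\Phi$ has a spacelike gradient we write $\hat g=-N^2A\,dt^2+d\Phi^2/A$. Let primes and dots denote $\partial_\Phi$ and $\partial_t$. Varying $\hat g$ and $\sigma$ gives
\begin{gather}
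(NA)'=-NW,\qquad \frac{N'}N=\kappa\Phi\Big(\sigma'^2+\frac{\dot\sigma^2}{N^2A^2}\Big),\qquad \dot A=-2\kappa\Phi A\sigma'\dot\sigma,\label{R1}\\
2\kappa\Big[(\Phi NA\sigma')'-\Phi\,\partial_t\frac{\dot\sigma}{NA}\Big]=NW_\sigma .\label{R2}
\end{gather}
The equation obtained by varying $\Phi$ follows from these by the Bianchi identity.

These coordinates cover the whole exterior of any asymptotically Lifshitz black hole. Indeed, with $d\hat u=r^{2d}du$, Eq.~(\ref{E1}) reads $d^2\Phi/d\hat u^2=-\kappa\Phi(d\sigma/d\hat u)^2$. So $\Phi$ is concave in $\hat u$, and it tends to infinity by Theorem 1. Therefore $d\Phi/d\hat u>0$ on and outside the horizon.

For static solutions we define $x$ and $\eta$ by $\Phi=(2\rho_0/|R_0|)e^x$ and $\sigma=\eta+x/j$. Then
\begin{equation}
y=e^{j\eta},\qquad \phi\propto e^{-d\eta-\theta x/j},\qquad K\propto k\,e^{-2\eta-2x/j},
\end{equation}
so $m$ is an explicit function of $(x,\eta)$. With $b=A/(\Phi P)$ and $v=\sigma_x=\xi+1/j$, and using $\lambda=2\kappa/j-2d$, Eqs.~(\ref{R1}) and (\ref{R2}) become
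\begin{equation}
\eta_x=\xi,\qquad b\,\xi_x=m\,(G-\xi),\qquad b_x=m-Qb, \label{sys}
\end{equation}
together with $N_x=\kappa v^2N$. Here $Q=2-2dv+\kappa v^2>1$ and
\begin{equation}
2\kappa\,mG=-\lambda m-m_\eta=\tilde\nu(y-y_*)+\lambda w-d\,\phi\,w_\phi-(\lambda-2)K,\qquad y_*=\frac{\lambda}{\tilde\nu}. \label{G}
\end{equation}
We write $y_*=e^{j\eta_*}$. A horizon is a point $x_h$ with $b=0$ and $m>0$, and the entropy is $S=\Sigma\rho_0e^{x_h}/(2|R_0|)$.

Given $x_h$ and $\eta_h=\eta(x_h)$ with $m>0$, the system (\ref{sys}) is equivalent to
\begin{equation}
\xi(x)=\frac{\int_{x_h}^x\omega\, mG\,dx'}{\int_{x_h}^x\omega\, m\,dx'},\qquad
b=\frac1\omega\int_{x_h}^x\omega\, m\,dx',\qquad \omega=\exp\int_{x_h}^xQ\,dx'. \label{int}
\end{equation}
The unknown $\xi$ enters the right side of the first equation only through the integrals $\eta=\eta_h+\int\xi$ and $\ln\omega$. On a short interval this side is therefore a contraction in the supremum norm. We obtain a unique local solution, depending continuously on $\eta_h$, with $\xi(x_h)=G$. Substituting $x'=x_h+s(x-x_h)$, $0\leq s\leq1$, shows inductively that it is smooth up to $x_h$. Note that $\xi$ is an average of $G$ with positive weight as long as $m>0$.

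\subsection{Existence}

We consider two classes of models. In the first, $F$ is smooth near $R_0$ with $F(R_0)=F_R(R_0)=0<F_{RR}(R_0)$. Then $w$ is a smooth function of $\phi$ near $\phi=0$, with $w(0)=0$. In the second, $F=\alpha(R-R_0)^n$ for $R\geq R_0$, with $\alpha>0$ and $n>1$. Then
\begin{equation}
w=\frac{n-1}{n|R_0|}\Big(\frac{\phi}{n\alpha}\Big)^p,\qquad p=\frac1{n-1}.
\end{equation}
In both classes, as $x\to\infty$ with $\eta$ in a compact subset of $(-\infty,0)$,
\begin{equation}
m\to1-y,\qquad G\to G_\infty(\eta)=\frac{\tilde\nu(y-y_*)}{2\kappa(1-y)}, \label{limit}
\end{equation}
uniformly together with their $\eta$-derivatives. The function $G_\infty$ has positive derivative and vanishes at $\eta_*$. The following lemma is a shooting argument of Wa\.zewski type \cite{Hartman}.

\textbf{Lemma.} \emph{Let $\mathcal D=\{x\geq x_h,\ \eta_-(x)\leq\eta\leq\eta_+(x)\}$, where $\eta_-<\eta_+$ are bounded Lipschitz functions, $\eta_-$ is convex and $\eta_+$ is concave. Suppose that $m\geq\epsilon>0$ on $\mathcal D$. Suppose also that $G>d\eta_+/dx$ on the upper boundary and $G<d\eta_-/dx$ on the lower boundary, for both one-sided derivatives. Then there is an asymptotically Lifshitz black hole with horizon at $x_h$ whose graph $\eta(x)$ lies in $\mathcal D$.}

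\emph{Proof.} The functions $m$ and $G$ are bounded on $\mathcal D$. By Eq.~(\ref{int}), $|\xi|\leq\sup_{\mathcal D}|G|$ while a solution stays in $\mathcal D$. Then $Q$ is bounded, so $b$ is bounded, and it is bounded away from zero outside any neighborhood of $x_h$. Hence the solution continues for as long as it stays in $\mathcal D$.

Suppose that a solution starts between the boundaries and first reaches $\eta_+$ at $x_1>x_h$. Then $\xi(x_1)$ is at least the left derivative of $\eta_+$. If they were equal, Eq.~(\ref{sys}) would give $\xi_x(x_1)>0$. The graph of $\eta$ would then lie strictly above its tangent line just before $x_1$, and hence above $\eta_+$ by concavity, which is impossible. So $\xi(x_1)$ exceeds both one-sided derivatives, and the solution crosses $\eta_+$. The same argument applies to $\eta_-$.

Let $E_+$ be the set of $\eta_h\in[\eta_-(x_h),\eta_+(x_h)]$ for which the solution passes above $\eta_+$ without having touched $\eta_-$, and define $E_-$ in the opposite way. These sets are disjoint, and they are relatively open by continuous dependence. Each contains one end point of the interval, because $\xi(x_h)=G$. Since an interval is connected, some $\eta_h$ belongs to neither. Its solution stays in $\mathcal D$ for all $x\geq x_h$.

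It remains to find the asymptotics. We make the system autonomous by adding the variables $\phi$ and $K$, which obey
\begin{equation}
\phi_x=-(\theta/j+d\,\xi)\phi,\qquad K_x=-2(1/j+\xi)K .
\end{equation}
In the second class we use $w\propto\phi^p$ in place of $\phi$. The vector field is then smooth near the limit set of our solution. This set is compact and invariant, and $\phi=K=0$ on it because $\eta$ is bounded.

At a point of the limit set where $\eta$ is largest, $\xi=0$ and $\xi_x\leq0$. Hence $G_\infty\leq0$ and $\eta\leq\eta_*$ there. Similarly, the smallest value of $\eta$ is at least $\eta_*$. So $\eta=\eta_*$ and $\xi=0$ on the limit set, and
\begin{equation}
m=m_*=j/\tilde\nu,\qquad Q=Q_*=\nu/j,\qquad b=m_*/Q_*,
\end{equation}
the last because $b$ is bounded along complete orbits. The solution therefore converges to a fixed point.

The eigenvalues at this point are $-\theta/j$ (or $-p\theta/j$), $-2/j$, $-Q_*$ and the two roots of $s^2+Q_*s-Q_*\,dG_\infty/d\eta=0$. They are real and non-zero. By the stable manifold theorem \cite{Hartman}, the convergence is exponential in $x$, and the same holds for all derivatives.

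Since $v\to1/j>0$, $r$ is a good coordinate near infinity, and
\begin{equation}
h_2=l^2|R_0|\,bv^2,\qquad h_1\propto b\,\Phi^2N^2r^{-4d-2z}.
\end{equation}
Eq.~(\ref{phi0}) gives $h_2\to1$. The $x$-derivative of $\ln(h_1/b)$ is $2+2\kappa v^2-(4d+2z)v$, which vanishes at $v=1/j$ by Eq.~(\ref{z}) and so decays exponentially. Thus $h_1$ has a positive limit, which we set to $1$ by rescaling $t$. The derivatives of $h_1$ and $h_2$ tend to zero. $\square$

\textbf{Theorem 2.} \emph{Let $F$ be any smooth function with $F(R_0)=F_R(R_0)=0<F_{RR}(R_0)$ at some $R_0<0$, and let $k=0,\pm1$. For every sufficiently large $S$ there is an asymptotically Lifshitz black hole of entropy $S$, with $z$ given by Eq.~(\ref{z}). It has $F_R>0$ and $F_{RR}>0$ on and outside the horizon.}

\emph{Proof.} Take $\eta_\pm=\eta_*\pm\tau$ with $0<\tau<|\eta_*|$. If $x_h$ is large, $\phi$ is small throughout $\mathcal D$, so $U$ is defined and $F_{RR}>0$. By Eq.~(\ref{limit}), $m$ has a positive lower bound on $\mathcal D$, and $G(x,\eta_+)>0>G(x,\eta_-)$. The lemma applies. $\square$

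The models of Ref.~\cite{HEC} satisfy $F(R_0)=F_R(R_0)=0$, and their DK condition is $F_{RR}(R_0)>0$. Theorem 2 therefore covers all the DK-stable ones with $R_0<0$, and any $z>1$ is reached by choosing $\theta$.

For the second class of models we can drop the restriction to large black holes. The case $n=2$ is the theory $R+\alpha R^2-2\Lambda$ at the critical point $\alpha\Lambda=-1/8$, studied in Refs.~\cite{Cai,AGGH,Sentorun}.

\textbf{Theorem 3.} \emph{Let $F=\alpha(R-R_0)^n$ with $\alpha>0$, $R_0<0$ and $n>1$, and let $k=0$ or $k=-1$. There is a number $S_e>0$ such that an asymptotically Lifshitz black hole of entropy $S$ exists if and only if $S>S_e$. For $k=0$ and $n=(d+\theta+2)/(2\theta+2)$, this black hole is unique and is the exact solution of the first type.}

\emph{Proof.} Now $m=1-y-w-|K|$, and each non-zero subtracted term is the exponential of an affine function of $(x,\eta)$. So $m$ is jointly concave, and it is strictly increasing in $x$. The function $\max_\eta m$ increases continuously from $-\infty$ to $1$. Let $x_e$ be its zero and $S_e$ the corresponding entropy. A horizon requires $m>0$, and hence $S>S_e$.

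Conversely, let $x_h>x_e$. Let $m_0>0$ be the maximum of $m(x_h,\cdot)$, attained at $\eta_0$. Choose $\eta_1<\eta_0$ with $\tilde\nu e^{j\eta_1}<\min(dp,2)$. For $0<\epsilon<m_0/2$, put
\begin{equation}
\mathcal D=\{x\geq x_h,\ \eta\geq\eta_1,\ m\geq\epsilon\}.
\end{equation}
This set is convex, lies in $\eta<0$, and contains the half-line $\eta=\eta_0$ strictly between its upper and lower boundaries. We check the two kinds of boundary.

On $\eta=\eta_1$ we use $w+|K|\leq1$ and $\lambda>2$ in Eq.~(\ref{G}):
\begin{equation}
2\kappa\,mG=\tilde\nu y-\lambda+(\lambda-dp)w+(\lambda-2)|K|\leq\tilde\nu y-\min(dp,2)<0 .
\end{equation}
On $m=\epsilon$, concavity gives $(\eta_0-\eta)\,m_\eta\geq m(x,\eta_0)-\epsilon\geq m_0/2$. Hence $m_\eta$ is negative on the upper boundary and positive on the lower one, with $|m_\eta|\geq m_0/(2|\eta_1|)$. Also $0<m_x\leq(p\theta+2)/j$. The slopes $-m_x/m_\eta$ of these boundaries are thus bounded independently of $\epsilon$. On the other hand, $2\kappa G=-\lambda-m_\eta/\epsilon$ tends uniformly to $+\infty$ on the upper boundary and to $-\infty$ on the lower one as $\epsilon\to0$. For small $\epsilon$ the lemma applies.

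For the last statement, the given value of $n$ means $dp=\lambda$. Eqs.~(\ref{sys}) and (\ref{G}) then give, whatever the sign of $m$,
\begin{equation}
b\,\eta_{xx}+m\,\eta_x=\frac{\tilde\nu}{2\kappa}\big(e^{j\eta}-e^{j\eta_*}\big).
\end{equation}
By Theorem 1, $\eta\to\eta_*$. At a positive maximum of $\eta-\eta_*$ outside the horizon, the left side would be non-positive and the right side positive. The same contradiction arises for a maximum at the horizon, where $b=0$, $m>0$ and $\eta_x\leq0$. A negative minimum is excluded in the same way. Therefore $\eta\equiv\eta_*$, and the linear equation for $b$ gives Eq.~(\ref{h}). $\square$

For $k=0$ the threshold is fixed by $y+w=1$ and $jy=dp\,w$. In particular, for $n=2$,
\begin{equation}
S_e=\frac{\Sigma\,\alpha|R_0|\,j}{d+j}\left[\frac{\rho_0(d+j)^2}{2\alpha R_0^2\,d\,j}\right]^{d/\theta}.
\end{equation}

\section{Thermodynamics and stability}\label{stab}

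We define the mass by the Regge--Teitelboim method \cite{RT}. For time-symmetric data the Hamiltonian is
\begin{equation}
H=\frac\Sigma{16\pi}\int N\big(A'+\kappa\Phi A\sigma'^2+W\big)\,d\Phi+M .
\end{equation}
Cancelling the surface term in its variation requires
\begin{equation}
\delta M=-\frac{\Sigma}{16\pi}\lim_{\Phi\to\infty}N\big(\delta A+2\kappa Av\,\delta\sigma\big),
\end{equation}
where variations are taken at fixed $\Phi$. For the exact solutions, $\delta\sigma=\delta N=0$ and $NA=j\phi_0r^\nu h/l^{z+1}$. Measuring the mass from the extremal solution $r_+=r_e$, we find
\begin{equation}
M=\frac{\Sigma j\nu\phi_0}{16\pi l^{z+1}}\int_{r_e}^{r_+}s^{\nu-1}\Big[1-\Big(\frac{r_e}s\Big)^q\Big]ds>0 .
\end{equation}
The Hawking temperature and the Wald entropy are
\begin{equation}
T=\frac{\nu r_+^z}{4\pi l^{z+1}}\Big[1-\Big(\frac{r_e}{r_+}\Big)^q\Big],\qquad S=\frac{\Sigma\,\phi_0}{4}\,r_+^{\,j}.
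\end{equation}
Since $\nu=z+j$, the first law $dM=T\,dS$ holds. The temperature increases from $0$ to $\infty$ with $r_+$, so every temperature occurs and the heat capacity is positive. At high temperature $S\propto T^{(d-\theta)/z}$.

Because $F_R>0$, we can go beyond the DK criterion and study the perturbation equation itself. We consider radial perturbations, meaning those that preserve the symmetry of $d\Omega_k^2$, and follow the usual reduction to one master equation \cite{BFZ}. Let $\chi=\delta\sigma$ at fixed $\Phi$. For a time-dependent mode, the last equation in (\ref{R1}) gives $\delta A=-2\kappa Av\chi$.

We divide Eq.~(\ref{R2}) by $N$ and use $(NA)'=-NW$, which removes $\delta N$ from its linearization. The background obeys $A(\Phi\sigma')'=vW+W_\sigma/2\kappa$, and we obtain
\begin{equation}
\frac{\Phi}{NA}\ddot\chi-(\Phi NA\chi')'+\frac{NP}{2\kappa}\,\mathcal V\chi=0,\qquad P\mathcal V=W_{\sigma\sigma}+4\kappa vW_\sigma+4\kappa^2v^2W. \label{master}
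\end{equation}
Substituting $W=-Pm$ and $m_\eta=-(\lambda+2\kappa G)m$ gives
\begin{equation}
\mathcal V=-m_{\eta\eta}+m\,(\lambda+2\kappa\xi)(\lambda+4\kappa G-2\kappa\xi).
\end{equation}

For the exact solutions, $\xi=G=0$ and $m=m_*[1-(r_e/r)^q]>0$, so
\begin{equation}
\mathcal V=j^2y_*+d^2p^2w-4K+\lambda^2m .
\end{equation}
This is positive for $k\leq0$. For $k=1$ we have $dp=2d/\theta>2$, and $G=0$ means $(\lambda-2)K=(\lambda-dp)w$. Hence $K<w$, and $\mathcal V$ is again positive.

For the solutions of Theorem 2, take $\tau$ small and then $x_h$ large. Then $|\xi|\leq\sup_{\mathcal D}|G|$ is small, and $\mathcal V$ is uniformly close to $j^2y_*+\lambda^2m_*>0$.

Now suppose that $\chi=e^{st}\chi_0(\Phi)$, with $\mathrm{Re}\,s>0$, is regular on the future horizon, so that $\chi_0\sim(\Phi-\Phi_h)^{s/4\pi T}$. At infinity one solution of Eq.~(\ref{master}) grows and is excluded. The other decays faster than $e^{-Q_*x}$, while $NA\sim e^{Q_*x}$. We multiply Eq.~(\ref{master}) by $\bar\chi_0$ and integrate. Both boundary terms vanish, and
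\begin{equation}
s^2\int\frac{\Phi|\chi_0|^2}{NA}\,d\Phi+\int\Big(\Phi NA|\chi_0'|^2+\frac{NP}{2\kappa}\mathcal V|\chi_0|^2\Big)d\Phi=0 .
\end{equation}
For $\mathcal V>0$ and $\chi_0\neq0$, this forces $s^2<0$, which contradicts $\mathrm{Re}\,s>0$. Thus the exact solutions at all temperatures, and the large black holes just described, have no growing radial modes.

\section{Conclusions}

We have constructed asymptotically Lifshitz black holes in $F(R)$ gravity with a minimally coupled source, for every $z>1$ and in every dimension from four upwards. The double zero of $F$ that appeared in earlier work is still necessary, but it is reached only at infinity.

These solutions improve on the constant-curvature ones in three ways. (i) They have $F_R>0$ and positive entropy, and the exact families have a non-zero mass obeying the first law. (ii) They exist for every smooth $F$ with a DK-stable double zero at negative curvature, and for power-law models with flat or hyperbolic horizons the range of entropies is known exactly. (iii) For the exact and the large solutions, radial stability follows from the perturbation equation.

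Our results require matter, and in four dimensions Theorem 1 forces its kinetic term to be non-canonical, since $\theta<2$. We have not treated non-radial perturbations or small spherical black holes outside the exact family. Uniqueness and stability of all the solutions of Theorem 3 also remain open.

\section{Appendix}

Here we list some special cases of Eq.~(\ref{h}). In each of them $C$ is fixed by $h(r_+)=0$.

\subsection{First type: $k=0$}

\subsubsection{Case I: $d=2$, $\theta=1/2$}

Here $z=3/2$, $F=\alpha(R-R_0)^{3/2}$ and $l^2R_0=-33/2$, with
\begin{equation}
h=1-\frac{3r_e}{2r}-\frac{C}{r^3}.
\end{equation}
As $r_e\to0$, the metric becomes that of Ref.~\cite{Cai}.

\subsubsection{Case II: $d=2$, $\theta=1$}

Here $z=3$ and $n=5/4$. Since $q=\nu=4$, a logarithm appears:
\begin{equation}
h=1-\frac{r_+^4}{r^4}-\frac{4r_e^4}{r^4}\ln\frac r{r_+}.
\end{equation}

\subsubsection{Case III: $d=8$, $\theta=2$}

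The model is critical $R^2$ gravity with free axions in ten dimensions. We find $z=2$ and
\begin{equation}
h=1-\frac{4r_e^2}{3r^2}-\frac C{r^8}.
\end{equation}

\subsection{Second type: $k\neq0$}

\subsubsection{Case I: $d=2$, $\theta=1$}

This is a four-dimensional spherical black hole with $z=3$, in the model $F=\alpha(R-R_0)^{3/2}$ with $\rho_0l^2=72\alpha$:
\begin{equation}
h=1-\frac{l^2}{2r^2}-\frac C{r^4},\qquad R=-\frac{36}{l^2}+\frac9{r^2},\qquad F_R=\frac{9\alpha}{2r}.
\end{equation}

\subsubsection{Case II: $\theta=2$, $d\geq3$, $d\neq8$}

The model is critical $R^2$ gravity with a canonical sigma model, and
\begin{equation}
z=\frac{d+4}{d-2},\qquad k=\mathrm{sign}(8-d),\qquad (8-d)\phi_0=16(d^2-1)k\alpha .
\end{equation}
For example, $d=5$ gives a spherical black hole with $z=3$ and $h=1-l^2/r^2-C/r^6$.

\end{document}
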